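\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Real roots of random orthogonal polynomials]{Real roots of random orthogonal polynomials: a short proof by counting the non-real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n=\sum_{k=0}^n\xi_kp_k$, where the $p_k$ are orthonormal with respect to an exponential weight on the real line and the $\xi_k$ are independent, centered and of unit variance. Do, Lubinsky, H.~Nguyen, O.~Nguyen and Pritsker proved, under a uniform $(2+\ep_0)$-moment bound, that $P_n$ has on average $(1+o(1))n/\sqrt3$ real roots, and that these follow the Ullman distribution. We give a short proof that uses no anti-concentration estimate. The central limit theorem and Fatou's lemma bound from below the expected numbers of both the real and the non-real roots. The two bounds add up to the degree, so both are sharp. The argument needs only uniform integrability of the $\xi_k^2$, and it covers weights of faster than polynomial growth in the exponent as well.
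\end{abstract}

\maketitle

\section{Introduction and main results}

The problem of finding the average number of real roots of a random polynomial goes back at least to Kac \cite{Kac}. We study it for
\[
P_n(x)=\sum_{k=0}^n\xi_kp_k(x),
\]
where the $\xi_k$ are independent real random variables and $p_0,p_1,\dots$ are the orthonormal polynomials of a measure on $\R$. The answer $(1+o(1))n/\sqrt3$ has been established in the following settings.
\begin{itemize}
\item Gaussian coefficients and compactly supported measures: Das \cite{Das} for the Legendre weight, and Lubinsky--Pritsker--Xie \cite{LPX1} for a wide class.
\item Gaussian coefficients and exponential weights: Pritsker--Xie \cite{PX} for Freud weights, and Lubinsky--Pritsker--Xie \cite{LPX2} for the class defined below.
\item General coefficients with bounded $(2+\ep_0)$-moments: Do--Nguyen--Vu \cite{DNV} for compactly supported measures, and Do--Lubinsky--Nguyen--Nguyen--Pritsker \cite{DLNNP} for exponential weights.
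\end{itemize}
Our purpose is to give a simple proof of the main theorem of \cite{DLNNP}. From now on the measure of orthogonality is $W^2(x)\,dx$, with $W$ an even weight in the following class of Levin and Lubinsky \cite{LLbook}.

\begin{definition}[Even weights in $\mathcal F(C^2)$]\label{def:W}
Let $Q:\R\to[0,\infty)$ be even, convex and continuously differentiable, twice differentiable away from $0$, with $Q(0)=0$ and $Q(x)\to\infty$ as $x\to\infty$. Put $T(x)=xQ'(x)/Q(x)$ for $x\neq0$. The weight $W=e^{-Q}$ belongs to $\mathcal F(C^2)$ if there are constants $\Lambda>1$ and $C>0$ such that, whenever $0<x<y$,
\[
\Lambda\le T(x)\le C\,T(y)\qquad\text{and}\qquad \frac{Q''(x)}{Q'(x)}\le C\,\frac{Q'(x)}{Q(x)}.
\]
\end{definition}

The basic examples are the Freud weights $Q(x)=c|x|^\lambda$, $\lambda>1$, for which $T\equiv\lambda$. The roots of $P_n$ live on the scale of the Mhaskar--Rakhmanov--Saff numbers $a_n$. These increase to infinity and are determined by
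\begin{equation}\label{eq:mrs}
\frac n{a_n}=\frac2\pi\int_0^1\frac{t\,Q'(a_nt)}{\sqrt{1-t^2}}\,dt .
\end{equation}
Put $P_n^*(s)=P_n(a_ns)$, and let $N_n(E)$ and $N_n^*(E)$ count the roots of $P_n$ and $P_n^*$ in a set $E\subset\C$. For $1<\alpha<\infty$ the Ullman distribution $\mu_\alpha$, and for $\alpha=\infty$ the arcsine distribution $\mu_\infty$, are the probability measures on $(-1,1)$ with densities
\[
\rho_\alpha(s)=\frac\alpha\pi\int_{|s|}^1\frac{t^{\alpha-1}}{\sqrt{t^2-s^2}}\,dt,\qquad \rho_\infty(s)=\frac1{\pi\sqrt{1-s^2}}.
\]

\begin{theorem}\label{thm:main}
Let $\xi_0,\xi_1,\dots$ be independent real random variables with $\E\xi_k=0$, $\E\xi_k^2=1$ and
\begin{equation}\label{eq:UI}
\lim_{L\to\infty}\ \sup_k\ \E\big[\xi_k^2\,\mathbf 1_{|\xi_k|>L}\big]=0.
\end{equation}
Let $W\in\mathcal F(C^2)$ be even, and suppose that $T(x)\to\alpha\in(1,\infty]$ as $x\to\infty$. Then
\begin{enumerate}
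\item[(a)] $\displaystyle\lim_{n\to\infty}\frac1n\E N_n(\R)=\frac1{\sqrt3}$;
\item[(b)] $\displaystyle\lim_{n\to\infty}\frac1n\E N_n^*([a,b])=\frac1{\sqrt3}\,\mu_\alpha([a,b])$ for every $[a,b]\subset(-1,1)$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{DLNNP} is the case where $\alpha<\infty$ and $\sup_k\E|\xi_k|^{2+\ep_0}<\infty$ for some $\ep_0>0$; this moment bound implies \eqref{eq:UI}. Condition \eqref{eq:UI} also holds for every i.i.d.\ sequence of finite variance.

\section{The method of proof and a counting principle}

Let $\CH$ be the space of entire functions that are real on $\R$. With the topology of locally uniform convergence it is a Polish space. For $f\in\CH$ and $r>0$, set
\begin{align*}
A_r(f)&=\text{the number of real zeros of $f$ in the disc $|u|<r$},\\
B_r(f)&=\text{the number of non-real zeros of $f$ in the disc $|u|<r$}.
\end{align*}
Write $S(u)=\sin(\pi u)/(\pi u)$. The limit object is the standard Gaussian element of $\CH$ with sine covariance,
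\[
G(u)=\sum_{j\in\Z}g_j\,S(u-j),\qquad \E\,G(u)G(v)=S(u-v)\quad(u,v\in\C),
\]
where the $g_j$ are independent standard real Gaussians. We need the following facts about its zeros.

\begin{lemma}\label{lm:gauss}
Almost surely the real zeros of $G$ are simple. Moreover,
\[
\frac{\E A_r(G)}{2r}=\frac1{\sqrt3}\quad(r>0),\qquad\qquad \liminf_{r\to\infty}\frac{\E B_r(G)}{2r}\ge1-\frac1{\sqrt3}.
\]
\end{lemma}

The next statement is the heart of the paper. It says that, for polynomials, local convergence in law to $G$ already determines the expected number of real roots.

\begin{theorem}[Counting principle]\label{thm:count}
Let $\rho$ be a probability density on $\R$. For each $n$, let $\Pi_n$ be a random real polynomial of degree at most $n$, and let $Z_n(E)$ count its roots in $E$. Suppose that for almost every $s$ with $\rho(s)>0$ there are zero-free functions $e_{n,s}\in\CH$ such that
\begin{equation}\label{eq:hyp}
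F_{n,s}(u):=e_{n,s}(u)\,\Pi_n\Big(s+\frac un\Big)\ \longrightarrow\ G(\rho(s)u)\qquad\text{in law in }\CH.
\end{equation}
Then for every interval $I\subset\R$, bounded or not,
\[
\lim_{n\to\infty}\frac1n\E Z_n(I)=\frac1{\sqrt3}\int_I\rho(s)\,ds.
\]
\end{theorem}

The weight and the coefficients enter only when we check the hypothesis.

\begin{lemma}\label{lm:local}
Under the assumptions of Theorem \ref{thm:main}, the polynomials $\Pi_n=P_n^*$ satisfy \eqref{eq:hyp} with $\rho=\rho_\alpha$, for every $s$ with $0<|s|<1$.
\end{lemma}

Theorem \ref{thm:main} follows at once. Take $I=[a,b]$ for part (b). For part (a), take $I=\R$ and note that $N_n^*(\R)=N_n(\R)$.

\section{Proof ideas and our contributions}

Convergence in law of local root counts gives a lower bound on their expectations, by Fatou's lemma. The difficulty has always been the upper bound, because on a rare event the polynomial might have a large cluster of roots in a short interval. The usual way to exclude this is to show that the polynomial is very unlikely to be tiny, and then to apply Jensen's inequality. In \cite{DLNNP} the required anti-concentration estimate comes from inverse Littlewood--Offord theory, the three-term recurrence and the Remez inequality. It is then fed into the comparison method of Tao--Vu \cite{TV} and Nguyen--Vu \cite{NV}. A separate potential-theoretic argument controls the roots outside the bulk, and the value of the limit is taken from the Gaussian theorem of \cite{LPX2}.

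We replace all of these steps by one observation: \emph{a lower bound for the non-real roots is an upper bound for the real ones}. Fatou's lemma applies to the non-real roots too. Up to $o(n)$, it produces $n/\sqrt3$ real roots and $(1-1/\sqrt3)n$ non-real roots on average. A polynomial of degree $n$ has no further roots to spend, either in rare clusters or outside the bulk.

The other ingredients are known. Passing from a functional central limit theorem to zeros by Hurwitz's theorem is the method of Shirai \cite{Shirai} and of Iksanov--Kabluchko--Marynych \cite{IKM}. Michelen--Yakir \cite{MY} use it for a simple proof of local universality for Kac polynomials. Writing a global count as an average over microscopic windows is taken from Angst--Poly \cite{AP}; see also Angst--Pautrel--Poly \cite{APP}. To pass from convergence in law to expectations, \cite{MY,AP,APP} prove uniform integrability by small-ball estimates. For trigonometric polynomials, the asymptotics under finite variance alone are due to Flasche \cite{Flasche}. Lemma \ref{lm:gauss} is not new either; much more precise information is in Feldheim \cite{Feldheim}. Our contribution is the use of the degree in Theorem \ref{thm:count}, which we have not found in the literature.

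The method gives no rate of convergence. We do not reprove the additional results of \cite{DLNNP}, such as the quantitative universality of correlations or the almost sure limit of the counting measure of all roots.

\medskip
\textbf{Organization.} Sections \ref{sec:gauss}, \ref{sec:count} and \ref{sec:local} prove Lemma \ref{lm:gauss}, Theorem \ref{thm:count} and Lemma \ref{lm:local}, respectively. Apart from textbook results, we quote only the three deterministic facts (K1)--(K3) stated in Section \ref{sec:local}.

\medskip
\textbf{Notations.} Zeros are counted with multiplicity. The zero function, which can occur when the $\xi_k$ have atoms at $0$, is assigned no zeros. We write $D(s,r)$ for the open disc with center $s$ and radius $r$, and $\|\cdot\|_\infty$ for the supremum norm on $\R$. The reproducing kernel and its weighted diagonal are
\[
K_n(x,y)=\sum_{k=0}^np_k(x)p_k(y),\qquad \widetilde K_n(x)=W^2(x)K_n(x,x).
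\]

\section{Proof of Lemma \ref{lm:gauss}: Zeros of the Gaussian limit}\label{sec:gauss}

On $\R$, the function $G$ is a smooth, centered, stationary Gaussian process of unit variance. By Bulinskaya's lemma, such a process almost surely has no multiple real zero. By Rice's formula, its expected number of zeros per unit length is $\pi^{-1}\sqrt{-S''(0)}=1/\sqrt3$. (For both results see \cite[Proposition 6.11 and Chapter 3]{AW}.) It remains to prove that the non-decreasing function $m(r)=\E[A_r(G)+B_r(G)]$ satisfies
\begin{equation}\label{eq:total}
\liminf_{r\to\infty}\frac{m(r)}{2r}\ge1.
\end{equation}

Let $u\in\C$ and $y=\operatorname{Im}u$. Then $G(u)$ is a centered Gaussian vector in $\R^2$, with
\[
v:=\E|G(u)|^2=S(u-\bar u)=\frac{\sinh2\pi y}{2\pi y}.
\]
Diagonalizing its covariance, we see that $|G(u)|^2/v$ has the law of $\theta g_1^2+(1-\theta)g_2^2$ for some $\theta\in[\frac12,1]$. This variable lies between $g_1^2/2$ and $g_1^2+g_2^2$, so $\E\big|\log(|G(u)|^2/v)\big|$ is bounded by an absolute constant. Hence
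\[
\E\log|G(u)|=\tfrac12\log v+O(1)=\pi|y|+O\big(\log(2+|y|)\big).
\]
Taking expectations in Jensen's formula gives, as $r\to\infty$,
\[
\int_0^r\frac{m(t)}t\,dt=\frac1{2\pi}\int_0^{2\pi}\pi r|\sin\varphi|\,d\varphi+O(\log r)=2r+O(\log r).
\]
For fixed $q\in(0,1)$, the monotonicity of $m$ now yields
\[
m(r)\log\frac1q\ \ge\ \int_{qr}^r\frac{m(t)}t\,dt=2(1-q)r+O(\log r).
\]
Divide by $2r\log(1/q)$, let $r\to\infty$, and then let $q\to1$. This proves \eqref{eq:total}. \qed

\section{Proof of Theorem \ref{thm:count}: Counting the roots}\label{sec:count}

Write $\mu(E)=\int_E\rho(s)\,ds$.

\subsection{Step 1: Lower bounds in one window}
Fix $r>0$ and a point $s$ with $\rho(s)>0$ at which \eqref{eq:hyp} holds. By Skorokhod's representation theorem, we may assume in this step that $F_{n,s}\to G_s:=G(\rho(s)\,\cdot)$ almost surely in $\CH$. Almost surely $G_s\not\equiv0$, so $G_s$ has finitely many zeros in $D(0,r)$. Surround them by small disjoint discs inside $D(0,r)$, chosen so that the discs around non-real zeros avoid $\R$.

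At each real zero $G_s$ changes sign, by Lemma \ref{lm:gauss}. So for large $n$ the function $F_{n,s}$ has a real zero in the corresponding disc. In each remaining disc, Hurwitz's theorem shows that $F_{n,s}$ eventually has as many zeros as $G_s$. Thus, almost surely,
\[
\liminf_{n\to\infty}A_r(F_{n,s})\ge A_r(G_s),\qquad \liminf_{n\to\infty}B_r(F_{n,s})\ge B_r(G_s).
\]
The zeros of $F_{n,s}$ are the points $n(z-s)$, where $z$ is a root of $\Pi_n$. Fatou's lemma and Lemma \ref{lm:gauss} therefore give
\begin{align}
\liminf_{n\to\infty}\E Z_n\big(D(s,r/n)\cap\R\big)&\ge\E A_{r\rho(s)}(G)=\frac{2r\rho(s)}{\sqrt3},\label{eq:locA}\\
\liminf_{n\to\infty}\E Z_n\big(D(s,r/n)\setminus\R\big)&\ge\E B_{r\rho(s)}(G).\label{eq:locB}
\end{align}

\subsection{Step 2: Averaging over the windows}
Let $U\subset\R$ be open, and let $U_n$ be the set of $s\in\R$ with $D(s,r/n)\cap\R\subset U$. Each point of $U$ lies in $U_n$ for all large $n$. A given root belongs to $D(s,r/n)$ for a set of real $s$ of measure at most $2r/n$. Summing over the roots, we get
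\begin{align*}
\frac{Z_n(U)}n&\ge\frac1{2r}\int_{U_n}Z_n\big(D(s,r/n)\cap\R\big)\,ds,\\
\frac{Z_n(\C\setminus\R)}n&\ge\frac1{2r}\int_{\R}Z_n\big(D(s,r/n)\setminus\R\big)\,ds.
\end{align*}
Take expectations and apply Fatou's lemma in $s$. By \eqref{eq:locA}, the first line gives
\begin{equation}\label{eq:real}
\liminf_{n\to\infty}\frac{\E Z_n(U)}n\ge\frac{\mu(U)}{\sqrt3}.
\end{equation}
By \eqref{eq:locB}, the second line gives, for every $r>0$,
\[
\liminf_{n\to\infty}\frac{\E Z_n(\C\setminus\R)}n\ge\int_{\{\rho>0\}}\frac{\E B_{r\rho(s)}(G)}{2r\rho(s)}\,\rho(s)\,ds .
\]
Let $r\to\infty$. Fatou's lemma, Lemma \ref{lm:gauss} and $\int\rho=1$ yield
\begin{equation}\label{eq:nonreal}
\liminf_{n\to\infty}\frac{\E Z_n(\C\setminus\R)}n\ge1-\frac1{\sqrt3}.
\end{equation}

\subsection{Step 3: The degree gives the upper bound}
Let $I$ be an interval with closure $\bar I$. Since $\Pi_n$ has at most $n$ roots,
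\[
Z_n(I)\le n-Z_n(\R\setminus\bar I)-Z_n(\C\setminus\R).
\]
Apply \eqref{eq:real} with $U=\R\setminus\bar I$, together with \eqref{eq:nonreal}:
\[
\limsup_{n\to\infty}\frac{\E Z_n(I)}n\le1-\frac{1-\mu(I)}{\sqrt3}-\Big(1-\frac1{\sqrt3}\Big)=\frac{\mu(I)}{\sqrt3}.
\]
The matching lower bound is \eqref{eq:real} with $U$ the interior of $I$. \qed

\begin{remark}
The real zeros found in Step 1 are distinct. Hence \eqref{eq:real}, and with it Theorems \ref{thm:count} and \ref{thm:main}, remain true if real roots are counted without multiplicity.
\end{remark}

\section{Proof of Lemma \ref{lm:local}: The local limit}\label{sec:local}

We use three published facts about even weights in $\mathcal F(C^2)$ with $T(x)\to\alpha\in(1,\infty]$. The kernel that we call $K_{n-1}$ is called $K_n$ in the sources.

\begin{enumerate}
\item[(K1)] \emph{Diagonal asymptotics.} For $0<|s|<1$,
\[
\lim_{n\to\infty}\frac{a_n}n\,\widetilde K_{n-1}(a_ns)=\rho_\alpha(s).
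\]
Here we combine two results on the equilibrium density $\sigma_n$: the limit $\widetilde K_{n-1}(a_ns)/\sigma_n(a_ns)\to1$ from \cite[Theorem 1.25]{LLbook}, and the limit $\frac{a_n}n\sigma_n(a_ns)\to\rho_\alpha(s)$ from \cite[Lemma 3.2]{LPX2}.

\item[(K2)] \emph{Sine kernel limit.} Let $0<\tau<1$. Uniformly for real $|x|\le\tau a_n$ and for $u,v$ in compact subsets of $\C$,
\[
\frac{K_n\big(x+u/\widetilde K_n(x),\,x+v/\widetilde K_n(x)\big)}{K_n(x,x)}\,e^{-Q'(x)(u+v)/\widetilde K_n(x)}\longrightarrow S(u-v).
\]
This is \cite[Lemma 8.3(a)]{LP}, the complex form of \cite[Theorem 1.2]{LLuniv}.

\item[(K3)] \emph{Size of one polynomial.} As $k\to\infty$,
\[
\|Wp_k\|_\infty^2\le C\,\frac{(kT(a_k))^{1/3}}{a_k}=o\Big(\frac k{a_k}\Big).
\]
The inequality is from \cite[Theorem 1.18]{LLbook}. The last equality says that $T(a_k)=o(k^2)$. This is clear if $\alpha<\infty$. If $\alpha=\infty$, it follows from the bound $Q(a_k)\le Ck/\sqrt{T(a_k)}$ of \cite[Lemma 3.4]{LLbook}.
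\end{enumerate}

The function $Q'$ is odd and non-decreasing. It tends to infinity, because $T\ge\Lambda$ forces $Q(x)\ge Q(1)x^\Lambda$ for $x\geq1$. By \eqref{eq:mrs}, the sequence $n/a_n$ is therefore non-decreasing and unbounded. Hence (K3) implies
\begin{equation}\label{eq:max}
\frac{a_n}n\max_{0\le k\le n}\|Wp_k\|_\infty^2\longrightarrow0.
\end{equation}
Restricting the integral in \eqref{eq:mrs} to $[\tau,1]$, where $0<\tau<1$, we also get
\begin{equation}\label{eq:Qprime}
\frac{a_n}n\max_{|x|\le\tau a_n}|Q'(x)|\le\frac\pi{2\sqrt{1-\tau^2}}.
\end{equation}

Now fix $s$ with $0<|s|<1$, and fix $\tau\in(|s|,1)$. Abbreviate $x=a_ns$, $h=a_n/n$ and $\rho=\rho_\alpha(s)>0$. Define
\[
f_{n,k}(u)=\frac{e^{-hQ'(x)u}}{\sqrt{K_n(x,x)}}\,p_k(x+hu),\qquad F_n=\sum_{k=0}^n\xi_kf_{n,k}.
\]
Then $F_n(u)$ is $P_n^*(s+u/n)$ times a zero-free element of $\CH$. We must show that $F_n\to G(\rho\,\cdot)$ in law.

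\subsection{Step 1: Covariance}
By (K1) and \eqref{eq:max},
\[
\lambda_n:=h\widetilde K_n(x)=h\widetilde K_{n-1}(x)+h\,(Wp_n)^2(x)\longrightarrow\rho.
\]
Since $hu=\lambda_nu/\widetilde K_n(x)$, it follows from (K2) that, locally uniformly in $u,v\in\C$,
\begin{equation}\label{eq:cov}
\E F_n(u)F_n(v)=\sum_{k=0}^nf_{n,k}(u)f_{n,k}(v)\longrightarrow S\big(\rho(u-v)\big).
\end{equation}

\subsection{Step 2: Finite-dimensional distributions}
For fixed real $u$,
\[
f_{n,k}(u)^2=\frac{h\,(Wp_k)^2(x+hu)}{\lambda_n}\,\exp\Big(2\big[Q(x+hu)-Q(x)-hQ'(x)u\big]\Big).
\]
For large $n$, both $x$ and $x+hu$ lie in $[-\tau a_n,\tau a_n]$, so the exponent is bounded by \eqref{eq:Qprime}. Thus \eqref{eq:max} gives $\max_k|f_{n,k}(u)|\to0$.

Fix real numbers $u_1,\dots,u_l$ and $t_1,\dots,t_l$. Then $\sum_jt_jF_n(u_j)=\sum_kc_{n,k}\xi_k$ with $c_{n,k}=\sum_jt_jf_{n,k}(u_j)$. We have just seen that $c_n:=\max_k|c_{n,k}|\to0$. By \eqref{eq:cov}, the sum $\sum_kc_{n,k}^2$ tends to the variance of $\sum_jt_jG(\rho u_j)$. For each $\delta>0$, assumption \eqref{eq:UI} gives
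\[
\sum_{k=0}^n\E\big[c_{n,k}^2\xi_k^2\,\mathbf 1_{|c_{n,k}\xi_k|>\delta}\big]\le\Big(\sum_{k=0}^nc_{n,k}^2\Big)\sup_k\E\big[\xi_k^2\,\mathbf 1_{c_n|\xi_k|>\delta}\big]\longrightarrow0.
\]
By Lindeberg's theorem and the Cram\'er--Wold device, the finite-dimensional distributions of $F_n$ at real points converge to those of $G(\rho\,\cdot)$.

\subsection{Step 3: Tightness}
Taking $v=\bar u$ in \eqref{eq:cov} shows that $\E|F_n(u)|^2$ is bounded on every disc, uniformly in $n$. The sub-mean value inequality then gives constants $C_r>0$, independent of $n$, with
\[
\E\max_{|u|\le r}|F_n(u)|^2\le\frac1\pi\int_{D(0,r+1)}\E|F_n(u)|^2\,d^2u\le C_r.
\]
For $\delta>0$, consider the set of $f\in\CH$ such that $\max_{|u|\le r}|f(u)|^2\le2^rC_r/\delta$ for all integers $r\ge1$. It is compact by Montel's theorem. By Markov's inequality, it contains $F_n$ with probability at least $1-\delta$. So the laws of the $F_n$ are tight.

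The Taylor coefficients at $0$ of an entire function are limits of difference quotients at real points. Hence a law on $\CH$ is determined by its finite-dimensional distributions at real points. By Step 2, every subsequential limit of $F_n$ has the law of $G(\rho\,\cdot)$. This proves Lemma \ref{lm:local}, and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
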